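\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\title[An arithmetic proof that $\Gamma_{1,4}=8$]{Small positive values of quinary quadratic polynomials:\\ an arithmetic proof that $\Gamma_{1,4}=8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real quadratic form of type $(1,4)$ and determinant $D$ takes a value in $(0,(8|D|)^{1/5}]$ on every translate of $\Z^5$, and the factor $8$ is best possible. Bambah, Dumir and Hans-Gill conjectured this, and Kahlon recently proved it by a case analysis supported by $126$ computer certificates. We give a short proof that can be checked by hand. A local--global principle turns the problem into one about congruences. A $p$-adic descent shows that every congruence obstruction forces a high prime power into the determinant, and Parseval's identity bounds the joint effect of the obstructions. Seven determinants remain, and they are settled by Milgram's formula for a Gauss sum.
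\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a real quadratic form $Q$ in $n=r+s$ variables, of indefinite type $(r,s)$, whose Gram matrix has determinant $D\ne0$. The constant $\Gamma_{r,s}$ is the infimum of those $\Gamma$ for which
\[
0<Q(x+c)\le(\Gamma|D|)^{1/n}
\]
has a solution $x\in\Z^n$ for all such $Q$ and all $c\in\R^n$.

The last of these constants to be found was $\Gamma_{1,4}$, for which Bambah, Dumir and Hans-Gill had predicted the value $8$. We follow the history given in~\cite[\S1]{Kahlon}. The upper bounds $32$, $16$ and $12$ come from Jackson~\cite{Jackson}, Dumir and Sehmi~\cite{DS94}, and Raka and Rani~\cite{RR97}, and the lower bound $8$ is in~\cite{DS94}. Bhardwaj, Kathuria and Raka~\cite{BKR} reached $8$ in all but four cases of the classical reduction, and $32/3$ in general. Kahlon~\cite{Kahlon} then proved the conjecture, by what is to our knowledge the only complete argument so far. We give a different proof of that theorem, which uses no result from these five papers.

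\begin{theorem}[Kahlon]\label{thm:main}
If $Q$ is a real quadratic form of type $(1,4)$ and determinant $D\ne0$, and $c\in\R^5$, then some $x\in\Z^5$ satisfies
\[
0<Q(x+c)\le(8|D|)^{1/5}.
\]
The statement is false for every constant smaller than $8$, so that $\Gamma_{1,4}=8$.
\end{theorem}

\subsection*{The difficulty}
The method of~\cite{BKR,Kahlon} puts $Q$ in reduced form, treats its coefficients as real parameters, and exhibits a suitable $x$ on each piece of the parameter space. The pieces are numerous, and in some of the reduced problems the size of $x$ is unbounded. We do not look for $x$. For rational data the set of nonzero values is determined by congruences, and the task becomes to compare the gaps in this set with the determinant. Bounding the gaps one prime at a time is not enough. A polynomial congruent to $x_1^2$ modulo $p$ has only a factor $p^4$ forced into its determinant, whereas a gap of length $p$ would need a factor $p^5$.

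\subsection*{The new ingredients}
The comparison rests on two statements. Proposition~\ref{prop:local} says that each prime either contributes more than enough to the determinant, or imposes at worst the condition of being a square, up to a translation and a unit. Lemma~\ref{lem:gap} bounds the gaps left by all conditions of the second kind at once.

The underlying techniques are classical. The treatment of inhomogeneous minima through congruences goes back to Watson's work on the two-sided problem in many variables~\cite{Watson62}; see also Dumir, Hans-Gill and Woods~\cite{DHW94} for the role of the signature modulo~$8$. Lemma~\ref{lem:lg} is a case of the local--global principle for indefinite forms (\cite[Ch.~9]{Cassels}, \cite[Theorem~4.10]{CO}). The descent is an inhomogeneous version of Watson's transformations~\cite{Watson62b}. The proof of Lemma~\ref{lem:gap} follows that of LeVeque's discrepancy inequality~\cite{LeVeque}, and Lemma~\ref{lem:gauss} is van der Blij's formula~\cite{Blij}. We prove all of these in the forms needed.

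\subsection*{Outline of the proof}
Unless the values of $f(x)=Q(x+c)$ are dense, we may scale $f$ so that they differ by integers. Then $N=32D$ is a positive integer, and we must show that the least positive value $\mu$ satisfies $4\mu^5\le N$. The gap estimates show that a counterexample with $N$ minimal has
\[
N\in\{1,\ 2,\ 3,\ 64,\ 81,\ 512,\ 625\}.
\]
The case $N=512$ descends to $N=64$. In the other six cases a Gauss sum restricts the fractional part of $\mu$ enough to finish the proof.

\subsection*{The role of computation}
No computer is needed. The numerical work consists of the five inequalities~\eqref{eq:rho}, Table~\ref{tab:q}, and a few fifth powers in Section~\ref{sec:seven}.

\subsection*{Organisation}
Section~\ref{sec:tools} contains the normalisation and three general lemmas. Section~\ref{sec:local} describes the $p$-adic values. Section~\ref{sec:reduction} arrives at the seven determinants, Section~\ref{sec:seven} excludes them, and Section~\ref{sec:end} assembles the proof. Section~\ref{sec:concl} comments on its scope.

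\section{Normalisation and tools}\label{sec:tools}

\subsection{The normalisation}\label{subsec:norm}
Write $e(t)=e^{2\pi it}$ and $B(x,y)=Q(x+y)-Q(x)-Q(y)$. We identify $B$ with its matrix, the Hessian of $Q$, so that $\det B=32D>0$. For a lattice $\Lambda$, let $\Lambda^\#$ be its dual with respect to $B$. Apart from elementary facts, we quote the following four results. The first two are also the starting point of~\cite{Kahlon}.
\begin{enumerate}
\item[(I1)] If $Q$ is not proportional to a rational form, then $Q(\Z^5+c)$ is dense in $\R$ for every $c$ (Margulis~\cite{Margulis89} with Watson~\cite{Watson60}; see also~\cite[\S1]{MM}).
\item[(I2)] An indefinite rational form in five variables has a nontrivial rational zero (Meyer; see~\cite[Ch.~IV, \S3.2]{Serre}). So if $Q$ is rational, it is equivalent over $\Q$ to
\begin{equation}\label{eq:split}
yz+\phi(w),\qquad \phi(w)=a_1w_1^2+a_2w_2^2+a_3w_3^2,\quad a_i\in\Q^\times .
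\end{equation}
\item[(I3)] If $\alpha$ is irrational and $\beta$ is real, the numbers $\alpha k^2+\beta k$ with $k\in\Z$ are dense modulo $1$ (Weyl~\cite{Weyl}).
\item[(I4)] If a nondegenerate form $Q$ of signature $\sigma$ takes integer values on a lattice $\Lambda$, then
$\sum_{y\in\Lambda^\#/\Lambda}e(Q(y))=[\Lambda^\#:\Lambda]^{1/2}e(\sigma/8)$ (Milgram; see~\cite[Appendix~4]{MH}).
\end{enumerate}

\begin{lemma}\label{lem:irr}
If $Q$ is rational and $c\notin\Q^5$, then $Q(\Z^5+c)$ is dense in $\R$.
\end{lemma}
\begin{proof}
The rational zeros $(1,0,0)$ and $(-\phi(w),1,w)$ of~\eqref{eq:split} span $\Q^5$. Hence there is $\xi\in\Z^5$ with $Q(\xi)=0$ and with $\theta=B(c,\xi)$ irrational. As $Q$ does not vanish identically on a hyperplane, there is $\eta\in\Z^5$ with $B(\xi,\eta)=0$ and $Q(\eta)\ne0$. Then
\[
Q(c+j\xi+k\eta)=Q(c)+j\theta+kB(c,\eta)+k^2Q(\eta)\qquad(j,k\in\Z),
\]
and (I3) applies with $\alpha=Q(\eta)/\theta$.
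\end{proof}

\begin{definition}
A polynomial $f(x)=Q(x+c)$, with $Q$ rational of type $(1,4)$ and $c\in\Q^5$, is \emph{admissible} if $f(x)-f(0)\in\Z$ for all $x\in\Z^5$. We put $N=N(f)=\det B$, and let $\mu=\mu(f)$ be the least positive value of $f$ on $\Z^5$.
\end{definition}

The number $\mu$ exists because $f(\Z^5)$ is unbounded above and lies in $f(0)+\Z$. The identity
\begin{equation}\label{eq:polar}
B(x,y)=f(x+y)-f(x)-f(y)+f(0)
\end{equation}
shows that $B$ is an integer matrix, so $N$ is a positive integer. Since $8|D|=N/4$, the inequality to be proved is
\begin{equation}\label{eq:goal}
4\mu^5\le N .
\end{equation}

\subsection{The local--global principle}
\begin{lemma}\label{lem:lg}
Let $f$ be admissible and $m\in\Q^\times$. If $f(x)=m$ is soluble in $\Z_p^5$ for every prime $p$, then it is soluble in $\Z^5$.
\end{lemma}
\begin{proof}
By (I2) there are rational affine coordinates $(y,z,w)$ in which $f=yz+\phi(w)$. In these coordinates the condition $x\in\Z_p^5$ defines an open set $U_p\subset\Q_p^5$. Choose a finite set $\mathcal P$ of primes, containing $2$, such that for $p\notin\mathcal P$ we have $U_p=\Z_p^5$ and $m,a_1,a_2,a_3\in\Z_p^\times$. Put $R=\Z[1/p:p\in\mathcal P]$. By the Chinese remainder theorem, $R$ is dense in $\prod_{p\in\mathcal P}\Q_p\times\prod_{\ell\notin\mathcal P}\Z_\ell$.

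For each $p\in\mathcal P$ take a solution $(y_p,z_p,w_p)\in U_p$. We may assume $z_p\ne0$. Indeed, if $z_p=0$, then $(y_p,\varepsilon,\lambda w_p)$ is another solution, where $\varepsilon\ne0$ is small and $\lambda$ is the square root of $1-\varepsilon y_p/m$ close to $1$.

First choose a nonzero $z\in R$ close to $z_p$ for all $p\in\mathcal P$. For $\ell\notin\mathcal P$ the equation $\phi(w)=m$ is soluble modulo $\ell$, and hence in $\Z_\ell^3$ by Hensel's lemma. Using these solutions at the finitely many $\ell\notin\mathcal P$ that divide $z$, choose $w\in R^3$ close to $w_p$ for all $p\in\mathcal P$ and with $\phi(w)\equiv m\pmod{zR}$. Then $y=(m-\phi(w))/z$ lies in $R$ and is close to $y_p$ for all $p\in\mathcal P$. The rational solution $(y,z,w)$ lies in every $U_p$, so the corresponding $x$ is integral.
\end{proof}

\subsection{Gaps between squares}\label{subsec:gaps}
We attach three numbers to each prime:
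\begin{equation}\label{eq:data}
(q_p,\,d_p,\,W_p)=\begin{cases}(p,\ p^4,\ p^2+p-1),&p\text{ odd},\\ (4,\ 2^9,\ 28),&p=2.\end{cases}
\end{equation}
If $q$ is a product of distinct $q_p$, possibly empty, put $d(q)=\prod_{p\mid q}d_p$ and $W(q)=\prod_{p\mid q}W_p$. The numbers $d_p$ will appear in Section~\ref{sec:local} as divisors of the determinant.

\begin{lemma}[Gap bound]\label{lem:gap}
Let $q$ be such a product and let $a$ be an integer prime to $q$. Consecutive elements of $\{ax^2+qy:x,y\in\Z\}$ differ by at most $G(q):=\lfloor W(q)^{1/3}\rfloor$.
\end{lemma}
\begin{proof}
Let $G$ be the difference of two consecutive elements. With $\{\cdot\}$ denoting the fractional part, put
\[
F(t)=\frac1q\sum_{x\bmod q}\Bigl(\Bigl\{t-\frac{ax^2}q\Bigr\}-\frac12\Bigr),\qquad \gamma(n)=\frac1q\sum_{x\bmod q}e\Bigl(\frac{anx^2}q\Bigr).
\]
The function $F$ has period $1$ and mean $0$, and for $n\ne0$ its $n$th Fourier coefficient has modulus $|\gamma(n)|/(2\pi|n|)$. It is affine with slope $1$ on an interval of length $G/q\le1$. By Parseval's identity,
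\[
\frac1{12}\Bigl(\frac Gq\Bigr)^3\le\int_0^1F(t)^2\,dt=\frac1{2\pi^2}\sum_{n\ge1}\frac{|\gamma(n)|^2}{n^2}.
\]
By the Chinese remainder theorem, $|\gamma(n)|^2$ is a product over the primes $p\mid q$. The factor at an odd $p$ is $1/p$ if $p\nmid n$ and $1$ if $p\mid n$. The factor at $2$ is $\frac12$, $0$ or $1$ according as $\ord_2n$ is $0$, $1$ or at least $2$. Comparison with the Euler product for $\zeta(2)=\pi^2/6$ gives
\[
\Bigl(\frac Gq\Bigr)^3\le\frac1{\zeta(2)}\sum_{n\ge1}\frac{|\gamma(n)|^2}{n^2}=\prod_{p\mid q}\frac{W_p}{q_p^3},
\]
because $(1-p^{-2})p^{-1}+p^{-2}=W_p/p^3$ for odd $p$, and $\frac34\cdot\frac12+\frac1{16}=\frac{28}{64}$. Thus $G^3\le W(q)$, and $G$ is an integer.
\end{proof}

\subsection{A Gauss sum}
\begin{lemma}[van der Blij~\cite{Blij}]\label{lem:gauss}
Let $f$ be admissible and $L=\Z^5$. Then $[L^\#:L]=N$ and
\[
\sum_{y\in L^\#/L}e(f(y))=\sqrt N\,e(5/8).
\]
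\end{lemma}
\begin{proof}
The index is $\det B$, and the terms are well defined by~\eqref{eq:polar}. The signature is $-3\equiv5\pmod8$. For $x\in L$ we have $Q(x)+B(c,x)\in\Z$ and $2Q(x)\in\Z$. Hence
\[
\Lambda=\{x\in L:Q(x)\in\Z\}=\{x\in L:B(c,x)\in\Z\}
\]
has index $1$ or $2$ in $L$, and $\Lambda^\#=L^\#\cup(c+L^\#)$. If $\Lambda=L$, then $c\in L^\#$ and the claim is (I4). Otherwise (I4) gives $2\sqrt N\,e(5/8)$ for the sum of $e(Q(y))$ over $\Lambda^\#/\Lambda$. The terms from $L^\#/\Lambda$ cancel in pairs, since translation by a vector of $L\setminus\Lambda$ changes their sign. The terms from $(c+L^\#)/\Lambda$ give twice the sum in the statement.
\end{proof}

\section{Local value sets}\label{sec:local}

Fix a prime $p$. In this section a \emph{polynomial} is a quadratic polynomial $g$ over $\Q_p$ that maps $\Z_p^n$ into $\Z_p$ and has nonsingular Hessian $B$. By~\eqref{eq:polar}, $B$ has entries in $\Z_p$. Put
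\[
S(g)=g(\Z_p^n),\qquad v(g)=\ord_p\det B\ge0 .
\]
We call $g$ \emph{universal} if $S(g)=\Z_p$, and \emph{primitive} if its values are not all congruent modulo $p$. Every $g$ can be written as
\begin{equation}\label{eq:content}
g=g(0)+p^mh,\qquad h\text{ primitive},\quad h(0)=0,\quad v(g)=nm+v(h).
\end{equation}
A \emph{class modulo $p^k$} is a set $r+p^k\Z_p$. We freely apply affine automorphisms of $\Z_p^n$ and add constants to $g$. These operations preserve $v(g)$ and at most translate $S(g)$.

\subsection{Normal forms and descent}
\begin{lemma}[Normal forms]\label{lem:normal}
A primitive polynomial that is not universal has coefficients in $\Z_p$, and can be brought to one of the following shapes.
\begin{enumerate}
\item \emph{Norm type:} $g\equiv\psi(x_1,x_2)\pmod p$, where $\psi$ is an anisotropic form over $\F_p$. Then $S(g)\supset\Z_p^\times$.
\item \emph{Square type:} $g\equiv ux_1^2\pmod p$ with $u\in\Z_p^\times$. A further change of $x_1$ gives $g=ux^2+g'$, where $g'$ is a polynomial in the other variables.
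\end{enumerate}
\end{lemma}
\begin{proof}
On the $i$th coordinate axis $g=g(0)+\alpha t^2+\beta t$, where $2\alpha$ and $\alpha+\beta$ lie in $\Z_p$. If $p=2$ and $2\alpha$ is odd, then $2\beta$ is odd, and $4\alpha t^2+2\beta t$ takes every value in $\Z_2$ by Hensel's lemma. This is excluded, so all coefficients lie in $\Z_p$.

Call $x$ \emph{singular} if the gradient $Bx+b$ of $g$ at $x$ vanishes modulo $p$. If $x$ is not singular, Hensel's lemma gives $g(x)+p\Z_p\subset S(g)$. Suppose no point is singular. For $p=2$, primitivity then makes $g$ universal. For odd $p$, the vector $b$ is not in the image of $B$ modulo $p$, so some $y$ has $By\equiv0$ and $b\cdot y\not\equiv0$. Then $g(ty)\equiv g(0)+(b\cdot y)t$, and again $g$ is universal.

So we may move a singular point to the origin and assume $g(0)=0$. The reduction $\bar g$ is now a nonzero quadratic form over $\F_p$. If $\bar g(y)=0$ and $B(y,z)\not\equiv0$, then $\bar g(z+ty)=\bar g(z)+tB(y,z)$ takes every value, and the points $z+ty$ are nonsingular because $B(y,z+ty)\not\equiv0$. This too is excluded. Hence the zeros of $\bar g$ lie in the kernel of $B$ modulo $p$. They therefore form a subspace, and $\bar g$ induces an anisotropic form on the quotient. By Chevalley's theorem the quotient has dimension $1$ or $2$.

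An anisotropic binary form over $\F_p$ is the norm form of $\F_{p^2}$, which takes every nonzero value at a nonsingular point. This gives (1). In dimension $1$, the terms of $g$ involving $x_1$ are $ux_1^2+px_1l$, with $l$ an affine function over $\Z_p$ of the other variables. The substitution $x=x_1+pl/(2u)$ is integral, also for $p=2$, and gives (2).
\end{proof}

From now on $g$ has five variables. If $g$ is of norm type, its \emph{branch} is the polynomial $g^*=g(px_1,px_2,x_3,x_4,x_5)/p$, and
\begin{equation}\label{eq:norm}
S(g)=\Z_p^\times\cup pS(g^*),\qquad v(g^*)=v(g)-1 .
\end{equation}
If $p=2$ and $g(x)\equiv x_1\pmod2$ for all $x\in\Z_2^5$, as happens for square type, then $g$ has two \emph{branches} $g_i=(g(2x_1+i,x_2,\dots,x_5)-i)/2$ with $i=0,1$, and
\begin{equation}\label{eq:square}
S(g)=2S(g_0)\cup(1+2S(g_1)),\qquad v(g_i)=v(g)-3 .
\end{equation}

\begin{lemma}[Descent]\label{lem:descent}
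Suppose $g$ is not universal.
\begin{enumerate}
\item[(a)] If $p$ is odd, then $v(g)\ge4$, with equality only if $g$ is primitive of square type.
\item[(b)] If $p=2$, then $v(g)\ge5$, with equality only if $g$ is imprimitive.
\item[(c)] If $p=2$, $g$ is primitive and $v(g)=6$, then $g$ has an imprimitive branch with $v=5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on $v(g)$. If $g$ is imprimitive, then $v(g)\ge5$ by~\eqref{eq:content}. If $p$ is odd and $g$ is of square type, then $B$ has rank $1$ modulo $p$, so $v(g)\ge4$. In every other case, \eqref{eq:norm} or~\eqref{eq:square} shows that some branch is not universal. That branch has smaller $v$, so the inequality in (a) or (b) holds strictly for $g$. For (c), apply (b) to the same branch.
\end{proof}

\subsection{The prime 2}
Recall that the squares of the units of $\Z_2$ form the class $1+8\Z_2$.

\begin{lemma}\label{lem:two}
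Let $p=2$.
\begin{enumerate}
\item[(a)] If $v(g)\le8$, then $S(g)$ contains a class modulo $2$.
\item[(b)] If $g$ is primitive, then $S(g)$ contains a class modulo $8$.
\item[(c)] If $g$ is primitive and $v(g)\le16$, then $S(g)$ contains a class modulo $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g=g(0)+2h$ and $v(g)\le8$, then $v(h)\le3$, so $h$ is universal by Lemma~\ref{lem:descent} and (a) holds. All three claims are clear if $g$ is universal or of norm type. So let $g$ be of square type.

(a) Both branches have $v\le5$, so a primitive branch is universal, and then we are done. If both are imprimitive, then $g$ modulo $4$ depends only on the parity of $x_1$. Thus $g(x)\equiv g(0)+ux_1^2\pmod4$ for some odd $u$ and all $x$. By~\eqref{eq:polar}, $B\equiv\operatorname{diag}(2,0,0,0,0)\pmod4$, which gives $v(g)\ge9$, a contradiction.

(b) Write $g=ux^2+2^mh$, with $h$ primitive in four variables and $h(0)=0$. Taking $x$ odd gives
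\begin{equation}\label{eq:eight}
S(g)\supset u+2^mS(h)+8\Z_2 .
\end{equation}

(c) Here $v(g)=1+4m+v(h)\le16$, so $m\le3$. By~\eqref{eq:eight} we are done if two values of $2^mh$ differ by $4$ modulo $8$.

\emph{Case $m=0$ or $2$.} Such values exist. For $m=2$ this is the primitivity of $h$. For $m=0$, Lemma~\ref{lem:normal} shows that $S(h)$ contains a class modulo $2$ or a translate of $\{0,4u'\}$ with $u'$ odd.

\emph{Case $m=3$.} Replacing $x$ by $2x$ turns $g$ into $4P$, where $P=ux^2+2h$ and $v(P)=v(g)-8\le8$. Each branch of $P$ is the sum of $h$ and a polynomial in $x$, so it is primitive, and it has $v\le5$. Both branches are therefore universal. Hence $P$ is universal and $S(g)\supset4\Z_2$.

\emph{Case $m=1$.} We may assume that no two values of $h$ differ by $2$ modulo $4$. Then $h$ is of square type, and we may take $h=u'y^2+h'$ with $h'(0)=0$. Every value $t$ of $h'$ is divisible by $4$, since otherwise $0,u',t,t+u'$ would occupy at least three classes modulo $4$. Hence
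\[
g=ux^2+2u'y^2+2^jH,\qquad j\ge3,
\]
with $H$ primitive in three variables. From $v(g)=3+3j+v(H)\le16$ we get $j\le4$. Now
\[
P=ux^2+2u'y^2+4H
\]
takes all odd values, because $ux^2$ covers $u+8\Z_2$ and $2u'y^2+4H$ takes every even residue modulo~$8$.

If $j=3$, replacing $x$ by $2x$ turns $g$ into $2(u'y^2+2ux^2+4H)$. The bracket has the same shape as $P$, so $S(g)\supset2+4\Z_2$.

If $j=4$, doubling both $x$ and $y$ turns $g$ into $4P$, and $v(P)=v(g)-6\le10$. The branch $P_0=u'y^2+2ux^2+2H$ is congruent to $y$ modulo $2$, and its own two branches have $v\le4$, so they are universal. Hence $P_0$ is universal, and $P$ takes all even values as well. Thus $S(g)\supset4\Z_2$.
\end{proof}

\subsection{The three kinds of obstruction}
\begin{proposition}\label{prop:local}
Let $g$ be primitive in five variables and not universal. In the notation~\eqref{eq:data}, at least one of the following holds.
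\begin{enumerate}
\item[(A)] For some $k\ge1$, the set $S(g)$ contains a class modulo $p^k$, and $v(g)\ge5k+2$.
\item[(B)] $p=2$, the set $S(g)$ contains a class modulo $2$, and $v(g)=6$.
\item[(C)] For some $r\in\Z_p$ and $u\in\Z_p^\times$, the set $S(g)$ contains $r+ux^2+q_p\Z_p$ for all $x\in\Z$, and $d_p$ divides $\det B$. If $p=2$, then moreover $g$ is of square type.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p$ be odd, so that $v(g)\ge4$. For norm type, $S(g)$ contains all classes modulo $p$ but one. Some translate of the set of squares modulo $p$ avoids that one, so (C) holds. For square type, $S(g)$ contains $ux^2+p\Z_p$ whenever $p\nmid x$, by Hensel's lemma. This gives (A) if $v(g)\ge7$. If $v(g)\le6$, then $g(px_1,x_2,\dots,x_5)/p$ has $v=v(g)-3\le3$ and is universal. So $p\Z_p\subset S(g)$, and (C) holds.

Let $p=2$, so that $v(g)\ge6$. If $S(g)$ contains a class modulo $2$, then (A) or (B) holds. Otherwise $g$ is of square type, and $v(g)\ge9$ by Lemma~\ref{lem:two}(a). If $v(g)\le11$, the same statement applies to both branches. Then $S(g)$ contains an even and an odd class modulo $4$, which is (C). If $12\le v(g)\le16$, Lemma~\ref{lem:two}(c) gives (A) with $k=2$. If $v(g)\ge17$, Lemma~\ref{lem:two}(b) gives (A) with $k=3$.
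\end{proof}

\section{Reduction to seven residual cases}\label{sec:reduction}

In this section and the next, suppose that~\eqref{eq:goal} fails for some admissible $f$, and fix such an $f$ with $N$ minimal. Then $g=f-f(0)$ is primitive at every prime $p$. Otherwise $f/p$ would be an admissible counterexample with determinant $N/p^5$.

\begin{proposition}\label{prop:seven}
One of the following holds:
\begin{enumerate}
\item $N\le3$ and $\mu\le1$;
\item $N=64$ and $\mu\le2$;
\item $N=512$ and $g$ is of square type at $2$;
\item $N=p^4$ with $p\in\{3,5\}$, $\mu\le(p+1)/2$, and $g$ is of square type at $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
The primes at which $g$ is not universal divide $N$. Assign to each of them one valid alternative of Proposition~\ref{prop:local}. Let $M$ be the product of the moduli $p^k$ from (A) and the modulus $2$ from (B), where these occur. Let $q$ be the product of the moduli $q_p$ from (C). Then $\gcd(M,q)=1$ and
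\[
N=M^5\,d(q)\,N_1
\]
for a positive integer $N_1$. If (A) occurs then $N_1\ge4$, and if (B) occurs then $N_1$ is even.

By the Chinese remainder theorem there are integers $r$ and $a$, with $a$ prime to $q$, such that every number $r+M(ax^2+qy)$ with $x,y\in\Z$ is a value of $g$ on $\Z_p^5$ for every $p$. By Lemma~\ref{lem:gap}, one of these numbers, increased by $f(0)$, lies in $(0,MG(q)]$. By Lemma~\ref{lem:lg} the result is a value of $f$ on $\Z^5$. Thus $\mu\le MG(q)$, and the failure of~\eqref{eq:goal} gives
\begin{equation}\label{eq:fail}
d(q)\,N_1<4G(q)^5 .
\end{equation}
Cubing, we find $\prod_{p\mid q}\rho_p<64$, where $\rho_p=d_p^3/W_p^5$. For odd $p$ the number $\rho_p=p^2(1+p^{-1}-p^{-2})^{-5}$ increases with $p$, and
\begin{equation}\label{eq:rho}
\rho_2>7,\qquad\rho_3>3,\qquad\rho_5>11,\qquad\rho_7>27,\qquad\rho_{11}>81 .
\end{equation}
So $q$ is one of the seven numbers in Table~\ref{tab:q}.

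\begin{table}[ht]
\centering
\begin{tabular}{lrrrrrrr}
\toprule
$q$ & $1$ & $3$ & $4$ & $5$ & $7$ & $12$ & $15$\\
\midrule
$W(q)$ & $1$ & $11$ & $28$ & $29$ & $55$ & $308$ & $319$\\
$G(q)$ & $1$ & $2$ & $3$ & $3$ & $3$ & $6$ & $6$\\
$4G(q)^5$ & $4$ & $128$ & $972$ & $972$ & $972$ & $31104$ & $31104$\\
$d(q)$ & $1$ & $81$ & $512$ & $625$ & $2401$ & $41472$ & $50625$\\
\bottomrule
\end{tabular}
\caption{The moduli allowed by~\eqref{eq:rho}.}\label{tab:q}
\end{table}

By~\eqref{eq:fail}, either $q=1$ and $N_1\le3$, or $q\in\{3,4,5\}$ and $N_1=1$. In particular (A) does not occur. If (B) occurs, then $(M,q,N_1)=(2,1,2)$, which is case (2). Otherwise $M=1$. Then $q=1$ gives case (1) and $q=4$ gives case (3), while $q=3$ and $q=5$ give case (4) by Lemma~\ref{lem:descent}(a).
\end{proof}

\section{The seven residual cases}\label{sec:seven}

Branches can also be formed over $\Z$. A branch of $g$ at $p$ is defined by one or two linear congruences modulo $p$. These cut out a set $x_0+A\Z^5\subset\Z^5$, where $A$ is an integer matrix of determinant $p$ or $p^2$. The polynomial $f(x_0+Ax)/p$ is admissible, with determinant $N/p^3$ or $N/p$ respectively. We call it a branch of $f$.

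\subsection{\texorpdfstring{The cases $N=1,2,3$}{The cases N=1,2,3}}
The sum in Lemma~\ref{lem:gauss} has $N$ terms of modulus $1$, and one of them is $e(f(0))=e(\mu)$. Hence $|\sqrt N-e(\mu-\frac58)|\le N-1$. Squaring gives
\[
\cos2\pi\bigl(\mu-\tfrac58\bigr)\ge\tfrac12(3-N)\sqrt N .
\]
The right side is $1$, $1/\sqrt2$, $0$ for $N=1,2,3$. So $\mu$ is within $(N-1)/8$ of $\frac58$ modulo $1$, and $0<\mu\le1$ gives $\mu\le(N+4)/8$. Since
\[
4(\tfrac58)^5<1,\qquad 4(\tfrac34)^5<2,\qquad 4(\tfrac78)^5<3,
\]
inequality~\eqref{eq:goal} holds, a contradiction.

\subsection{\texorpdfstring{The cases $N=64$ and $N=512$}{The cases N=64 and N=512}}
Let $N=64$. Here $g$ is not universal at $2$, and by Lemma~\ref{lem:descent}(c), $f$ has a branch $f^*$ of determinant $32$ whose values differ by even integers. Then $f^*/2$ is admissible with determinant $1$, so its values lie in $\frac58+\Z$ by Lemma~\ref{lem:gauss}. Four times such a value is a value of $f$, and therefore $\mu\in\frac12+\Z$. As $\mu\le2$, we get $\mu\le\frac32$ and $4\mu^5<64$, a contradiction.

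Let $N=512$. The two branches of $f$ have determinant $64$. By the minimality of $N$, each takes a positive value at most $16^{1/5}<\frac74$. So $f$ has two values in $(0,\frac72)$ that differ by an odd integer. The smaller is less than $\frac52$, and $4(\frac52)^5<512$, a contradiction.

\subsection{\texorpdfstring{The cases $N=81$ and $N=625$}{The cases N=81 and N=625}}
Let $N=p^4$ with $p\in\{3,5\}$. After an affine automorphism of $\Z^5$ we have $f(x)-f(0)\equiv ux_1^2\pmod p$ on $\Z^5$, with $p\nmid u$. Then $f^*(x)=f(px_1,x_2,\dots,x_5)/p$ is admissible with determinant $p$. Since $B(x,y)\equiv2ux_1y_1\pmod p$, the dual of $\Z^5$ for $f^*$ contains $p^{-1}\Z\times\Z^4$. The two lattices are equal, as both contain $\Z^5$ with index $p$. Lemma~\ref{lem:gauss} for $f^*$ now reads
\[
e\bigl(f(0)/p\bigr)\sum_{t\bmod p}e(ut^2/p)=\sqrt p\;e(5/8).
\]
The square of the sum over $t$ is $(-1)^{(p-1)/2}p$. Raising both sides to the power $2p$ gives
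\[
e(2f(0))=(-1)^{(p-1)/2}\,i^{\,p}=i .
\]
Hence $\mu\in\frac18+\frac12\Z$, and the bound $\mu\le\frac{p+1}2$ improves to $\mu\le\frac{p+1}2-\frac38$. But
\[
4(\tfrac{13}8)^5<46<81,\qquad 4(\tfrac{21}8)^5<499<625,
\]
which is again a contradiction.

\section{Proof of Theorem~\ref{thm:main} and sharpness}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion is unchanged when $Q$ is multiplied by a positive number, and it is clear when $Q(\Z^5+c)$ is dense. By (I1) and Lemma~\ref{lem:irr} we may assume that $Q$ and $c$ are rational. After clearing denominators, $f(x)=Q(x+c)$ is admissible. A minimal counterexample to~\eqref{eq:goal} would fall under Proposition~\ref{prop:seven}, and Section~\ref{sec:seven} excludes every case listed there. Hence $0<\mu\le(N/4)^{1/5}=(8|D|)^{1/5}$.

For sharpness take $c=0$ and the following form, which also appears in~\cite[\S3]{Kahlon}:
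\[
Q=x_1x_2-(x_3^2+x_4^2+x_5^2+x_3x_4+x_3x_5+x_4x_5).
\]
It has type $(1,4)$ and $D=\frac18$. Its values on $\Z^5$ are integers, so none lies in $(0,(\Gamma/8)^{1/5}]$ when $\Gamma<8$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\emph{Where the signature enters.} Up to the end of Section~\ref{sec:reduction}, the argument does not use Lemma~\ref{lem:gauss}. With $N=|\det B|$ it applies to all indefinite forms in five variables. The type $(1,4)$ matters only for the seven residual determinants, through the factor $e(5/8)$.

\emph{Equality.} Like~\cite{Kahlon}, this paper does not determine all the pairs $(Q,c)$ for which the bound is attained.

\begin{thebibliography}{99}

\bibitem{BKR} S.~Bhardwaj, L.~Kathuria and M.~Raka, \emph{Positive values of non-homogeneous quadratic forms of type $(1,4)$: a conjecture of Bambah, Dumir and Hans-Gill}; results as reported in~\cite[\S1]{Kahlon}.

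\bibitem{Blij} F.~van der Blij, \emph{An invariant of quadratic forms mod $8$}, Indag. Math. \textbf{21} (1959).

\bibitem{Cassels} J.~W.~S. Cassels, \emph{Rational Quadratic Forms}, Academic Press, 1978.

\bibitem{CO} W.~K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, arXiv:1208.6060.

\bibitem{DHW94} V.~C. Dumir, R.~J. Hans-Gill and A.~C. Woods, \emph{Values of non-homogeneous indefinite quadratic forms}, J. Number Theory \textbf{47} (1994).

\bibitem{DS94} V.~C. Dumir and R.~Sehmi, \emph{Positive values of non-homogeneous indefinite quadratic forms of type $(1,4)$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994).

\bibitem{Jackson} T.~H. Jackson, \emph{Gaps between values of quadratic polynomials}, J. London Math. Soc. (2) \textbf{3} (1971), 47--58.

\bibitem{Kahlon} V.~Kahlon, \emph{Positive values of inhomogeneous quadratic forms of type $(1,4)$: the constant $\Gamma_{1,4}=8$}, arXiv:2610.41223 (2026).

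\bibitem{LeVeque} W.~J. LeVeque, \emph{An inequality connected with Weyl's criterion for uniform distribution}, Proc. Sympos. Pure Math. \textbf{8}, Amer. Math. Soc., 1965.

\bibitem{Margulis89} G.~A. Margulis, \emph{Discrete subgroups and ergodic theory}, in: Number Theory, Trace Formulas and Discrete Groups (Oslo, 1987), Academic Press, 1989.

\bibitem{MM} G.~A. Margulis and A.~Mohammadi, \emph{Quantitative version of the Oppenheim conjecture for inhomogeneous quadratic forms}, Duke Math. J. \textbf{158} (2011); arXiv:1001.2756.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{RR97} M.~Raka and U.~Rani, \emph{Positive values of non-homogeneous indefinite quadratic forms of type $(1,4)$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997).

\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{Watson60} G.~L. Watson, \emph{Indefinite quadratic polynomials}, Mathematika \textbf{7} (1960).

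\bibitem{Watson62} G.~L. Watson, \emph{Indefinite quadratic forms in many variables: the inhomogeneous minimum and a generalization}, Proc. London Math. Soc. (3) \textbf{12} (1962).

\bibitem{Watson62b} G.~L. Watson, \emph{Transformations of a quadratic form which do not increase the class-number}, Proc. London Math. Soc. (3) \textbf{12} (1962).

\bibitem{Weyl} H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916).

\end{thebibliography}

\end{document}
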